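# Exact Exponents of the Fully Packed Loop Model at Every Bond Density

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the leading transfer-matrix eigenvalues of the fully packed loop model on the honeycomb lattice through order $1/L$, with proof, for every fugacity $0<n<2$ and every density of empty vertical bonds. At the isotropic density $1/3$ this establishes the Coulomb gas values of the conformal charge and of all magnetic dimensions. At other densities the spectrum splits into two parts, each with its own geometrical scale factor. The loops keep the exponents of the dense $O(n)$ model, while the temperature dimension varies continuously with the density. For $n=1$ both scale factors are found in closed form.

## 1. Introduction

Loop models are among the few two-dimensional systems whose exponents are known along a whole critical line. These exponents usually come from a Coulomb gas, or from a Bethe ansatz in which the arrangement of the roots is assumed. The second route can be made rigorous, and it also applies when the lattice symmetry behind the Coulomb gas is broken.

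In the fully packed loop (FPL) model, every vertex of the honeycomb lattice lies on exactly one loop. We give each loop the weight $n$ and each empty vertical bond the weight $y$, and write
$$n=2\cos\lambda,\qquad g=1-\lambda/\pi .$$

The isotropic model, $y=1$, was studied by Reshetikhin [1] and by Blöte and Nienhuis [2]. Batchelor, Suzuki and Yung [3] extended Baxter's Bethe ansatz [4] to obtain its watermelon dimensions. Kondev, de Gier and Nienhuis [5] described it by a two-component Coulomb gas with a single coupling $g$. They predicted $c=2-6(1-g)^2/g$ and the magnetic dimensions
$$x_{j,k}=\frac g2\,(j^2+jk+k^2)-\frac{(1-g)^2}{2g}(1-\delta_{jk}).\tag{1}$$
Dupic, Estienne and Ikhlef [6] extended this description to the torus, and Morin-Duchesne, Klümper and Pearce [7] treated the twisted ground state by functional equations. These derivations rest on hypotheses about the continuum limit, the roots, or the zeros of the eigenvalues. Rigorous root analyses exist for the six-vertex model [8–10], which has only one level of roots.

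Here we remove these hypotheses and let $y$ vary. Consider a cylinder with $L$ vertical bonds per row. The transfer matrix conserves the number $a$ of empty vertical bonds and the number $\ell$ of through-lines. For $\ell=0$, loops around the cylinder get the weight $2\cos\pi e$, with $0\le e<1/2$. For $\ell>0$ we set $e=0$. Let $\Lambda$ be the largest eigenvalue of the sector $(a,\ell)$ at $y=1$. For general $y$ it is $y^a\Lambda$.

**Theorem.** *Let $0<n<2$. There are a strictly concave $C^1$ function $f$ and positive functions $\zeta_b,\zeta_o,g_b$ on $(0,1)$, given in section 4, with the following property. Fix $\nu\in(0,1)$, $\ell$ and $e$, and put $\log y=-f'(\nu)$. Let $L\to\infty$ with $d=a-\nu L$ bounded and $L-a-\ell$ even. Then, for every $\delta<\min\{1,4(1-g)/g\}$,*
$$\log(y^a\Lambda)=L(f+\nu\log y)+\frac{2\pi}{L}\Big[\zeta_b\Big(\frac1{12}-\frac{3g_bd^2}{8}\Big)+\zeta_o\Big(\frac1{12}-\frac{g\ell^2}{8}-\frac{e^2}{2g}\Big)\Big]+O(L^{-1-\delta}).\tag{2}$$
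*Moreover:*

1. *At $\nu=1/3$ we have $y=1$, $\zeta_b=\zeta_o=\sqrt3/2$ and $g_b=g$.*
2. *The coupling $g_b$ is continuous and tends to $2/3$ as $\nu\to0$ or $1$.*
3. *On $(0,\frac13)\cup(\frac13,1)$ we have $\zeta_b\ne\zeta_o$, except possibly on a discrete set. For $n=1$ there are no exceptions.*

Part 1 proves (1). To our knowledge, (2) has not been given before for $\nu\neq1/3$. Its general shape is what the heuristic analysis of nested systems in a field by Izergin, Korepin and Reshetikhin [11] suggests. Related variants of the model appear in work on polymer melting at $n=0$ [12] and on bending rigidity [13].

Section 2 sets up the two representations we need. Section 3 shows that $\Lambda$ is given by real Bethe roots. Section 4 derives (2), and section 5 draws the geometrical consequences.

## 2. Representations of the FPL model

A row of the lattice is a zigzag through $L$ lower vertices, each with a vertical bond pointing down, and $L$ upper vertices, each with one pointing up. Upper vertex $j$ lies just to the right of lower vertex $j$. We assume $a\ge2$ and $L-a-\ell\ge2$.

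**Link states.** A link state records which vertical bonds at a given height are empty and how the others are connected below that height. They are joined in pairs by non-crossing arcs on the cylinder, or they are through-lines, whose winding is not recorded. Adding a row gives the weight of each loop that closes, or zero if two through-lines are joined. This defines the transfer matrix.

If $j<j'$ are consecutive empty bonds below a row, exactly one of the bonds $j,\dots,j'-1$ above it is empty. These choices determine the row. Two kinds of row suffice to connect all states:

- If all empty bonds keep their positions, the pattern of arcs rotates by one place.
- If a single empty bond advances by one site, this rotation is combined with a Temperley–Lieb generator on two neighbouring strands.

The rotation has finite order, so the generator can be applied to any neighbouring pair. Rotations and generators produce all annular diagrams [14]. The diagram made of the mirror image of one pattern followed by a second pattern maps the first to a positive multiple of the second. Applying a generator to an existing smallest arc moves an empty bond without changing the pattern.

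The matrix is therefore irreducible for all $n>0$ and $|e|<1/2$. So $\Lambda$ is a simple eigenvalue, analytic in $(n,e)$.

**Colourings.** Let $M_1\ge M_2\ge M_3$ be the numbers $a$ and $(L-a\pm\ell)/2$ in decreasing order. Consider words of length $L$ with $M_c$ letters $c$. The fifteen-vertex transfer matrix $T(u)$ moves a carrier through the word from left to right. When a carrier $c$ meets a letter $c'$, the weight is

- $\sin(\lambda-u)$ if $c=c'$;
- $\sin u$ if $c\neq c'$ and both are left unchanged;
- $\sin\lambda\;\mathrm e^{\mathrm iu\,\mathrm{sgn}(c'-c)}$ if $c\ne c'$ and they are swapped.

The carrier must return to its initial colour $c$, which has a seam weight $z_c$. The matrices $T(u)$ commute [15].

Put $Q=\mathrm e^{\mathrm i\lambda}$ and $T=T(\lambda)/\sin^L\lambda$. The terms of $T$ are the three-colourings of a row, with the carrier on every other slanted bond. Their weight is $z_cQ^W$, where $W$ is the winding number of the carrier on the triangle $1\to2\to3\to1$. Equivalently, each vertex carries $Q^{\pm1/6}$ according to its staggered chirality, as in [4,5].

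Declare a colour $c_0$ with $M_{c_0}=a$ to be empty. Orient bonds of colour $c_0+1$ from lower to upper vertices, and those of colour $c_0+2$ the other way, with colours taken mod 3. Each left or right turn then carries $Q^{\pm1/6}$. For $\ell=0$ choose $c_0=1$ or $3$. Set $z_{c_0}=1$ and $z_{c_0\pm1}=\mathrm e^{\pm\mathrm i\pi e}$. Then
$$z_\alpha/z_{\alpha+1}=\mathrm e^{\mathrm i\pi t_\alpha},\qquad (t_1,t_2)=(-e,2e)\ \text{ for }c_0=1,\qquad (t_1,t_2)=(2e,-e)\ \text{ for }c_0=3 .$$

Map a link state to the sum over orientations of its arcs, with turning weights $Q^{\pm1/2}$ and seam weights. Orient all through-lines in the direction that gives the counts $M_c$. This map intertwines the two transfer matrices. As $Q\to\infty$ its dominant part is the bracket-matching bijection between link states and words, so it is generically invertible. The two matrices therefore have the same characteristic polynomial for all $Q$.

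## 3. Bethe ansatz

Put $r_0=L$, $r_1=M_2+M_3$, $r_2=M_3$, $r_3=0$, and
$$P_\alpha=r_{\alpha-1}+r_{\alpha+1}-2r_\alpha=M_\alpha-M_{\alpha+1}\ge0\qquad(\alpha=1,2).$$
Let $\varphi(u)=\sin(\lambda-u)/\sin u$ and $h(u)=\mathrm e^{-\mathrm iu}\sin\lambda/\sin u$. In a word, let $X_1<\dots<X_{r_1}$ be the positions of the letters other than 1. Let $Y_1<\dots<Y_{r_2}$ be the ranks of the 3's among these letters.

We use the nested Bethe ansatz [15], with the explicit components of [16]. The vector
$$\Psi=\mathrm{Sym}\prod_{i<j}\varphi(u_j-u_i)\prod_j\varphi(u_j)^{L-X_j}\prod_{k<l}\varphi(u'_l-u'_k)\prod_k\Big[h(u'_k-u_{Y_k})\prod_{j>Y_k}\varphi(u'_k-u_j)\Big],\tag{3}$$
summed over permutations of the $r_1$ numbers $u_j$ and the $r_2$ numbers $u'_k$, satisfies
$$\frac{T(u)\Psi}{\sin^Lu}=\Big[z_1\varphi(u)^L\prod_j\varphi(u_j-u)+z_2\prod_j\varphi(u-u_j)\prod_k\varphi(u'_k-u)+z_3\prod_k\varphi(u-u'_k)\Big]\Psi\tag{4}$$
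whenever these numbers are distinct and the poles at $u_j$ and $u'_k$ cancel. Let $\Lambda_B$ be the bracket at $u=\lambda$.

Write $u_j=\lambda/2+\mathrm ix_{1j}$ and $u'_k=\lambda+\mathrm ix_{2k}$, and place $L$ roots of level 0 at the origin. With $\vartheta_m(x)=2\arctan(\cot\frac{m\lambda}2\tanh x)$, define
$$2\pi w_\alpha(x)=\sum_{\beta=\alpha\pm1}\sum_j\vartheta_1(x-x_{\beta j})-\sum_j\vartheta_2(x-x_{\alpha j})-\pi t_\alpha .$$
The poles cancel if
$$w_\alpha(x_{\alpha j})=j-\tfrac12(r_\alpha+1),\qquad \alpha=1,2,\quad 1\le j\le r_\alpha .\tag{5}$$
By a *solution* we mean a real solution that is increasing in $j$. Two roots of one level cannot collide, because their values of $w_\alpha$ differ.

**Proposition.** *For $0<n<2$ and $|e|<1/2$, equations (5) have a solution with $\Lambda_B=\Lambda$.*

We prove this at large $n$ and then continue in $n$, following the strategy used for the six-vertex model in [8,10]. Set
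$$\tau=\tan^2\tfrac\lambda2=\frac{2-n}{2+n},\qquad v=\cot\tfrac\lambda2\,\tanh x .$$
The phases between two roots become
$$\vartheta_1=2\arg\big(1-\tau vv'+\mathrm i(v-v')\big),\qquad\vartheta_2=2\arg\big(1-\tau vv'+\tfrac{\mathrm i}2(1-\tau)(v-v')\big).$$
These are analytic for $-1\le\tau\le1$ on the domain $\tau v^2<1$. The exponentiated equations and $\Lambda_B$ are rational in $\tau$ and the $v$'s. For $\tau>-1$, $\Lambda_B$ is analytic along any analytic family of solutions, since (5) cancels its apparent pole at $x_{2k}=0$.

### 3.1 The limit $n\to\infty$

Let $e=0$ and $\tau<0$, so that $Q>1$ is real. Put $v=|\tau|^{-1/2}\tan\theta$. Then $u_j=\lambda/2+\theta_{1j}$ and $u'_k=\lambda+\theta_{2k}$.

At $\tau=-1$ both phases equal $2(\theta-\theta')$, and (5) is linear. Summing over $j$ shows that the roots of each level sum to zero. The system is thus non-singular, with solution
$$\theta_{\alpha j}=\frac{\pi}{D_\alpha}\Big(j-\frac{r_\alpha+1}2\Big),\qquad D_\alpha=r_\alpha+P_\alpha .$$
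It extends analytically to $\tau$ near $-1$.

As $Q\to\infty$, both $\varphi(\lambda/2+\theta)$ and $h(\lambda/2+\theta)$ tend to $\mathrm e^{-2\mathrm i\theta}$, and $\varphi(\theta)/Q\to1/(\mathrm e^{2\mathrm i\theta}-1)$. So (3), suitably normalised, tends to $\det(\mathrm e^{2\mathrm i\theta_{1i}\bar X_j})\det(\mathrm e^{2\mathrm i\theta_{2l}\bar Y_k})$, where
$$\bar X_j=X_j-j+\#\{k:Y_k\le j\},\qquad\bar Y_k=Y_k-k .$$
These are Vandermonde determinants. Up to a constant, the limit is
$$\Psi^0=\prod_{i<j}\sin\frac{\pi(\bar X_j-\bar X_i)}{D_1}\ \prod_{k<l}\sin\frac{\pi(\bar Y_l-\bar Y_k)}{D_2}.$$

Read words cyclically, and regard $\bar X$ and $\bar Y$ as points on circles of lengths $D_1$ and $D_2$. A gap of $\bar X$ is the number of intervening 1's, plus one if the next letter is a 3. A gap of $\bar Y$ is the number of intervening 2's. Hence $\Psi^0\ge0$, and $\Psi^0>0$ exactly on the set $V$ of words such that

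- every 2 is immediately preceded by a 1, and
- there is a 2 between any two consecutive 3's.

The logarithmic derivative of $T(u)$ at $u=0$ shows that $T$ commutes with $H=\sum_jU_{j,j+1}$, where
$$U|cc\rangle=0,\qquad U|cc'\rangle=Q^{\mathrm{sgn}(c'-c)}|cc'\rangle+|c'c\rangle\quad(c\ne c').$$
This matrix is symmetric, non-negative and irreducible. Its positive unit eigenvector $\psi$ is therefore also a left eigenvector of $T$, with eigenvalue $\Lambda$. We claim that every limit $\psi^0$ of $\psi$ as $Q\to\infty$ is supported on $V$.

First, $H/Q$ tends to the diagonal matrix that counts ascents. Their number is at most $M_2+M_3$, with equality for the word $(123)^{M_3}(12)^{M_2-M_3}1^{M_1-M_2}\in V$. So in the support of $\psi^0$ every 2 ends an ascent, which is the first condition.

Second, $W$ is at most the number of swaps in which a carrier 2 picks up a 3. Thus $T/Q^{M_3}$ has a finite limit $T^0\ge0$, whose non-zero columns are words satisfying the second condition. The word just displayed has a non-zero column, obtained by swapping at every site of the blocks $123$. Hence $T^0\Psi^0\ne0$, and $\Lambda/Q^{M_3}\ge|\Lambda_B|/Q^{M_3}$ stays away from zero. The left eigenvalue equation now gives the second condition.

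It follows that $\langle\psi,\Psi\rangle\ne0$ for large $Q$, and so $\Lambda_B=\Lambda$. Since $\Lambda$ is simple and $\Psi\neq0$, this equality persists for small $e$.

### 3.2 Continuation in $n$

**Lemma 1.** *The solutions form a compact subset of the domain in each of these cases:*

- *(a) $0<\tau_0\le\tau\le1$ and $|e|\le e_*<1/2$;*
- *(b) $-1\le\tau\le1$, $e=0$, and the roots are symmetric under $v\to-v$.*

*Proof.* Suppose that along a sequence of solutions $\tau\to\tau_\infty$ and exactly $m_\alpha$ roots of level $\alpha$ escape to the right, with $m\neq0$. Escape to the left is treated in the same way. Put $q=m_1^2-m_1m_2+m_2^2\ge1$. Add the equations of the escaping roots. Their mutual phases cancel.

If $\tau_\infty>0$, the remaining phases tend to $\pi g$ and $\pi(2g-1)$. This gives $g(m\cdot P+2q)=m\cdot t$, which is impossible because $|m\cdot t|\le2|e|q<2gq$.

If $\tau_\infty<0$, an escaping root has $\theta\to\pi/2$. By symmetry, $w_\alpha$ tends there to $D_\alpha/2>(r_\alpha-1)/2$, contradicting (5).

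If $\tau_\infty=0$, phases with bounded roots tend to $\pi$. For escaping roots $v,v'$, pass to a subsequence on which $(-\tau vv'-1)/(v+v')\to\omega\in[0,\infty]$. The phases between $v$ and $-v'$ tend to $\pi+2\arctan\omega$ and $\pi+2\arctan2\omega$. The sum becomes
$$m\cdot P+2q+\frac4\pi\sum_{\rm unlike}\arctan\omega=\frac2\pi\sum_{\rm like}\arctan2\omega ,$$
with $m_1m_2$ terms on the left and $m_1^2+m_2^2$ on the right. Since $2q=m_1^2+m_2^2+(m_1-m_2)^2$, this forces $m_1=m_2$ and $\omega=\infty$ in every like term. Then $|\tau|v\to\infty$ for every escaping root. The unlike sum is therefore positive, a contradiction. ∎

We use an algebraic form of continuation along analytic branches (compare [17]). Suppose the solutions over a closed $\tau$-interval form a compact set, and over one endpoint there is exactly one solution, which is non-singular. Then an analytic curve of solutions runs from it to the other endpoint.

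Indeed, the local branch lies on an irreducible real algebraic curve, and the real points of its normalisation form circles. Follow the circle into the interval. By compactness it consists of solutions for as long as $\tau$ stays in the interval. It must leave, because it returns to its starting point from outside. It cannot first leave through the initial endpoint, where the only solution is the smooth starting point.

*Proof of the Proposition.* Apply this to the symmetric solutions at $e=0$, from $\tau=-1$ to $\tau=1$. The identity $\Lambda_B=\Lambda$ continues analytically along the curve. The full Jacobian is not identically zero on the curve, so the Taylor coefficients in $e$ of $\Lambda_B-\Lambda$ are meromorphic along it. They vanish near the start, and hence throughout.

At $\tau=1$ we have $\vartheta_2=0$. Equations (5) then describe the critical points of a function of the $x_{\alpha j}$ with positive definite Hessian, because $\vartheta_1'>0$. With Lemma 1(a), it follows that for $\tau$ near 1 and $|e|\le e_*$ there is exactly one solution. It is non-singular and analytic in $(\tau,e)$. By the previous paragraph it satisfies $\Lambda_B=\Lambda$ for $\tau<1$.

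Finally, fix $e$ and continue from $\tau=1$ down to any $\tau>0$, again using Lemma 1(a). ∎

## 4. Coulomb gas spectrum

### 4.1 Counting functions

From now on $0<\lambda<\pi/2$. Bounds $O(\cdot)$ on smooth functions include their derivatives and are uniform in $L$. Define
$$K_m=\frac{\vartheta_m'}{2\pi}=\frac{\sin m\lambda}{\pi(\cosh2x-\cos m\lambda)},\qquad\hat K_m(k)=\frac{\sinh\frac{(\pi-m\lambda)k}2}{\sinh\frac{\pi k}2},\qquad\sigma=\frac1{2\lambda\cosh(\pi x/\lambda)} .$$
Then $\hat\sigma=1/(2\cosh\frac{\lambda k}{2})$ and $K_1=(1+K_2)*\sigma$.

Let $N_\alpha(x)=\frac12\sum_j\mathrm{sgn}(x-x_{\alpha j})$ and $s_\alpha=N_\alpha-w_\alpha$. Equation (5) says that $s_\alpha$ jumps from $-\frac12$ to $\frac12$ at each root. We have
$$s_\alpha=(1+K_2)*N_\alpha-K_1*(N_{\alpha-1}+N_{\alpha+1})+\tfrac12t_\alpha,\qquad s_\alpha(\pm\infty)=\tfrac12(t_\alpha\mp gP_\alpha).\tag{6}$$
Taking the modulus in (4) gives
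$$\log\Lambda=\log|2\cos\pi s_2(0)|+\int F\,dN_2,\qquad F=\tfrac12\log\Big(1+\frac{\sin^2\lambda}{\sinh^2x}\Big),\tag{7}$$
with $\hat F=(2\pi/k)\hat K_1\sinh\frac{\lambda k}2$. If a root lies at the origin, the two divergent logarithms are replaced by their finite limit.

The next bound does not assume that $w_\alpha$ is monotone.

**Lemma 2.** *If $P_\alpha$ is bounded, so is $s_\alpha$.*

*Proof.* The function $\Delta=N_\alpha-\sigma*(N_{\alpha-1}+N_{\alpha+1})$ satisfies $(1+K_2)*\Delta=s_\alpha-t_\alpha/2$. It decreases between the roots of level $\alpha$, whatever the positions of the other roots. Its extreme values are therefore one-sided limits at roots, or the limits $\mp P_\alpha/4$ at $\pm\infty$. At a root,
$$|\Delta|\le1+\|K_2\|_1\|\Delta\|_\infty,\qquad \|K_2\|_1=2g-1<1 .$$
So $\|\Delta\|_\infty\le\max\{P_\alpha/4,\,1/(2-2g)\}$, and $s_\alpha$ is bounded. ∎

The contribution of distant roots follows from a real-variable version of the dilogarithm argument of [18].

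**Lemma 3.** *Let $\mathcal A$ be a set of levels with bounded $s_\alpha$, and suppose*
$$w_\alpha'=Lp_\alpha+\sum_{\beta\in\mathcal A}G'_{\alpha\beta}*s_\beta+q_\alpha .\tag{8}$$
*Here $G=O(\mathrm e^{-\gamma|x|})$ is a symmetric matrix of even kernels and $0<\gamma\le\kappa$. The functions $p_\alpha,q_\alpha$ are $O(\mathrm e^{-\kappa|x|})$, and $p_\alpha\ge c\,\mathrm e^{-\kappa|x|}$ with $c>0$.*

*(a) If $\Phi=O(\mathrm e^{-\beta|x|})$ with $0<\beta\le2\kappa$, then $\int\Phi s_\alpha\,dx=O(L^{-\beta/\kappa}\log L)$.*

*(b) If $E_\alpha=O(\mathrm e^{-\kappa|x|})$, and $-E_\alpha'=2\pi\zeta\,\mathrm{sgn}(x)p_\alpha+O(\mathrm e^{-2\kappa|x|})$ for $|x|\ge1$, then for $\delta<\min\{1,2\gamma/\kappa\}$*
$$\sum_{\alpha\in\mathcal A}\int E_\alpha\,ds_\alpha=\frac{2\pi\zeta}L\Big[\frac{|\mathcal A|}{12}-\frac12\sum_\pm s(\pm\infty)\cdot\big(1+\hat G(0)\big)s(\pm\infty)\Big]+O(L^{-1-\delta}).$$

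*Proof.* Define $X$ by $L\mathrm e^{-\kappa X}=C$, with the constant $C$ so large that $w'_\alpha\ge Lp_\alpha/2$ on $[-X,X]$. There the higher derivatives of $w_\alpha$ are $O(w_\alpha')$. Since $s_\alpha$ is bounded, this interval contains roots within $O(1)$ of both its ends. Between the outermost of these roots, $s_\alpha$ is a sawtooth function of $w_\alpha$, with mean 0 and mean square $1/12$.

Outside this range, the integral in (a) is $O(\mathrm e^{-\beta X})$. Inside it, integrate by parts twice with respect to $w_\alpha$. The boundary terms are $O(\mathrm e^{-\beta X})$, and the remainder is $O(L^{-2}\int_{-X}^X\mathrm e^{(2\kappa-\beta)|x|}dx)$. This proves (a).

Let $\chi$ be a smooth step, equal to 0 for $x\le-1$ and to 1 for $x\ge1$. By (a), the left side of (b) is
$$2\pi\zeta\sum_\alpha\int\big(\chi(x)-\chi(-x)\big)p_\alpha s_\alpha\,dx+O(L^{-2}\log L).$$
The function $s_\alpha^2$ is continuous, and $d(s_\alpha^2)=-2s_\alpha dw_\alpha$. Hence
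$$\int\chi s_\alpha w_\alpha'=-\tfrac12s_\alpha(\infty)^2+\tfrac12\int\chi's_\alpha^2=-\tfrac12s_\alpha(\infty)^2+\tfrac1{24}+O(L^{-1}).$$
Insert (8) on the left. By (a), the term with $q_\alpha$ is $O(L^{-1}\log L)$. For the term with $G$, put
$$\mathcal B(\chi)=\tfrac12\iint\big(\chi(x)-\chi(x')\big)\,s(x)\cdot G'(x-x')s(x')\,dx\,dx' .$$
Because $G'$ is odd, $\int\chi_1\,s\cdot(G'*s)=\mathcal B(\chi_1)$ for compactly supported $\chi_1$. Take $\chi_1(x)=\chi(x)-\chi(x-R)$ and let $R\to\infty$. Using $\int xG'=-\hat G(0)$, we get
$$\int\chi\,s\cdot(G'*s)=\mathcal B(\chi)+\tfrac12s(\infty)\cdot\hat G(0)s(\infty).$$
The kernel of $\mathcal B(\chi)$ is $O(\mathrm e^{-\gamma(|x|+|x'|)})$. Applying (a) in each variable gives $\mathcal B(\chi)=O(L^{-2\gamma/\kappa}\log^2L)$. Thus
$$L\sum_\alpha\int\chi p_\alpha s_\alpha=\frac{|\mathcal A|}{24}-\frac12s(\infty)\cdot\big(1+\hat G(0)\big)s(\infty)+O(L^{-\delta}).$$
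The left tail gives the corresponding expression with the opposite sign. ∎

The first term of (7) cancels the logarithmic singularity of $F$.

**Lemma 4.** *Suppose that, in a fixed neighbourhood of 0, $w_2'/L$ is bounded below and $O(1)$, and $s_2$ is a sawtooth. There is a function $\Phi_0$ supported there, equal to $-\log|x|+O(1)$ near 0 and smooth elsewhere, such that*
$$\log|2\cos\pi s_2(0)|+\int\Phi_0\,ds_2=O(L^{-2}).$$

*Proof.* Let $\eta(x)$ be $-\log|x|$ times a narrow even cutoff, so that $\hat\eta(k)=\pi/|k|+O(|k|^{-3})$. Put $\Phi_0=\eta((w_2-w_2(0))/L)$. The roots in its support lie at $w_2-w_2(0)\in\rho+\mathbb Z$, where $|\sin\pi\rho|=|\cos\pi s_2(0)|$. Poisson summation gives
$$\int\Phi_0\,ds_2=\sum_{m\ge1}\frac{\cos2\pi m\rho}m+O(L^{-2})=-\log|2\sin\pi\rho|+O(L^{-2}).$$
The error is uniform in $\rho$, so the case $\rho=0$ follows as a limit. ∎

### 4.2 FPL model at $\nu=1/3$

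Both $P_\alpha$ are bounded, so Lemma 2 applies to both levels. In Fourier space, the operator acting on $(N_1,N_2)$ in (6) is $\hat K_1C(k)$, where
$$C(k)=\begin{pmatrix}2\cosh\frac{\lambda k}2&-1\\-1&2\cosh\frac{\lambda k}2\end{pmatrix}.$$
Write its inverse as $1+G$, and put $\kappa=2\pi/3\lambda$. Then $\hat G$ is analytic and exponentially decaying in the strip $|\mathrm{Im}\,k|<\min\{\kappa,2/g\}$. So $G=O(\mathrm e^{-\gamma|x|})$ for every smaller $\gamma$. Inverting (6) gives
$$dN=L\rho\,dx+(1+G)*ds,\qquad\rho_{1,2}=\frac{\sqrt3\,\kappa}{4\pi(\cosh\kappa x\mp\frac12)} .$$
This is (8) with $p=\rho$ and $q=0$. Substituting in (7),
$$\log\Lambda=L\int F\rho_2+\log|2\cos\pi s_2(0)|+\sum_\alpha\int E_\alpha\,ds_\alpha ,$$
where $\hat E_\alpha=\hat F(1+\hat G)_{2\alpha}$. Explicitly,
$$E_1=\tfrac12\log\frac{\cosh\kappa x+1}{\cosh\kappa x-\frac12},\qquad E_2=\tfrac12\log\frac{\cosh\kappa x+\frac12}{\cosh\kappa x-1}.$$

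At large $|x|$ we have $-E_\alpha'=\sqrt3\,\pi\,\mathrm{sgn}(x)\rho_\alpha+O(\mathrm e^{-2\kappa|x|})$. Remove the singularity of $E_2$ by Lemma 4 and apply Lemma 3(b) with $\zeta=\sqrt3/2$. The quantities that enter are
$$1+\hat G(0)=C(0)^{-1}/g,\qquad P\cdot C(0)^{-1}P=\tfrac12(3d^2+\ell^2),\qquad t\cdot C(0)^{-1}t=2e^2 .$$
With the limits in (6), the bracket of Lemma 3 is
$$\frac16-\frac g8(3d^2+\ell^2)-\frac{e^2}{2g}.$$
This is (2) with the values in part 1, and with $f(1/3)=\int F\rho_2$, the free energy found in [3]. The error bound even holds for $\delta<\min\{1,6(1-g)/g\}$.

### 4.3 FPL model for $\nu\neq1/3$

Now one level, $o$, has $P_o=\ell$. The other level, $b$, has $P_b$ of order $L$ and will turn out to occupy a bounded interval. There are two regimes:

| | $b$ | $o$ | $r_b$ | $S$ | $F_b$ | $\iota$ |
|---|---|---|---|---|---|---|
| $\nu>1/3$ | 1 | 2 | $L-a$ | $K_1$ | $F*\sigma$ | 1 |
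| $\nu<1/3$ | 2 | 1 | $a$ | $K_1*\sigma$ | $F$ | 0 |

In both regimes $t_o=2e$ and $t_b=-t_o/2$. Write $1+G=(1+K_2)^{-1}$ and $\kappa=\pi/\lambda$. As before, $G=O(\mathrm e^{-\gamma|x|})$ for $\gamma<\min\{\kappa,2/g\}$. Solving (6) for $N_o$ gives
$$N_o=\sigma*(N_{o-1}+N_{o+1})+(1+G)*(s_o-e).\tag{9}$$
When this is inserted in the equation for level $b$, the twist drops out:
$$w_b=\tfrac L2\,S*\mathrm{sgn}-J*N_b+\sigma*s_o,\qquad J=K_2-K_1*\sigma=K_3*\sigma .\tag{10}$$
The last identity is checked in Fourier space. It shows that $J$ has a fixed sign, that $|J|$ decreases with $|x|$, and that $\|J\|_1=|3g-2|/2<1/2$.

**The continuum equations.** A tilde denotes restriction to $[-B,B]$. Define functions on the whole line by
$$p+J*\tilde p=S,\qquad\xi+J*\tilde\xi=1,\qquad\varepsilon+J*\tilde\varepsilon=F_b-\mu .\tag{11}$$
These are contractions, and $\xi$ is bounded away from zero. Fix the constant $\mu$ by $\varepsilon(\pm B)=0$.

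We claim that $p>0$, and that $\varepsilon'<0$ for $x>0$. Convolution with a positive even kernel that decreases with $|x|$ preserves both positive functions and odd functions that are positive for $x>0$. For $\lambda\ge\pi/3$ we have $J\le0$, and the claim follows by iterating (11) and its derivative.

For $\lambda<\pi/3$ we use the resolvent, as in [8]. Write $(1+J)^{-1}=1-\Gamma$, so that
$$\hat\Gamma=\frac{\sinh\frac{(\pi-3\lambda)k}2}{\sinh\frac{(\pi-\lambda)k}2}\cdot\frac{\sinh\frac{\lambda k}2}{\sinh\frac{3\lambda k}2}.$$
Each factor is the transform of a rescaled positive kernel of the type $K_m$. So $\Gamma$ is positive and decreasing in $|x|$, with mass below one. The claim follows by iterating
$$p=\rho_b+\Gamma*(p-\tilde p),\qquad\varepsilon'=E_b'+\Gamma*(\varepsilon'-\widetilde{\varepsilon'}),$$
where $\rho_b$ and $E_b$ are the functions of section 4.2.

Differentiating (11) in $B$ gives
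$$\frac d{dB}\int\tilde p=2p(B)\xi(B),\qquad\frac d{dB}\int F_b\tilde p=2\mu\,p(B)\xi(B),\qquad\varepsilon'(B)=\xi(B)\frac{d\mu}{dB}.$$
So $\int\tilde p$ increases from 0 to $\int\rho_b=(3-b)/3$. Choose $B$ so that it equals $1-\nu$ in the first regime and $\nu$ in the second. Define
$$f=\int F_b\tilde p,\quad g_b=\frac2{3\xi(B)^2},\quad\zeta_b=-\frac{\varepsilon'(B)}{2\pi p(B)},\quad\zeta_o=\frac{2\lambda\iota+\int\tilde\varepsilon\cosh\kappa x}{2\lambda\big(1-\iota+\int\tilde p\cosh\kappa x\big)}.\tag{12}$$
Then $g_b,\zeta_b,\zeta_o>0$, and
$$f'=(-1)^\iota\mu,\qquad f''=-\tfrac{3\pi}2\,g_b\zeta_b .\tag{13}$$
As $B\to\infty$, the contraction property gives $\tilde p\to\rho_b$ and $\mu\to0$. Thus $f$ is $C^1$ and strictly concave across $\nu=1/3$, and $f'(1/3)=0$.

**Location of the roots.** Take $B$ at the density $a/L$, so that $L\int\tilde p=r_b$. Let $\mathcal P$ and $\mathcal R$ be the odd primitives of $p$ and $\tilde p$, and put $U=N_b-L\mathcal R$. Then (10) reads
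$$w_b=L\mathcal P-J*U+\sigma*s_o,\qquad U+J*U=s_b+L(\mathcal P-\mathcal R)+\sigma*s_o .\tag{14}$$
By Lemma 2, $s_o$ is bounded. The function $U$ is non-increasing between roots, vanishes at infinity, and is non-positive for $x\ge B$. A positive supremum is therefore reached at a root to the left of $B$, where $\mathcal P-\mathcal R\le0$. The infimum is treated in the same way. Hence $\|U\|_\infty\le O(1)+\frac12\|U\|_\infty$, and $U$ is bounded.

It follows that $w_b=L\mathcal P+O(1)$. The extreme roots lie at $\pm B+O(1/L)$, and $w_b$ increases on $I=[-B-1,B+1]$. In particular $U$ is supported in $I$. Equation (9) now has the form (8) for $\mathcal A=\{o\}$, with
$$p_o=\sigma*\tilde p+(1-\iota)\sigma,\qquad q_o=\sigma'*U .$$

Define $B_\pm\in I$ by $w_b(B_\pm)=\pm r_b/2$, and let $s^*$ be the sawtooth $s_b$ restricted to $[B_-,B_+]$. On $I$, the functions $N_b-s^*$ and $L\mathcal R$ are the truncations of $w_b$ and $L\mathcal P$ at $\pm r_b/2$. So $|U-s^*|\le|w_b-L\mathcal P|$ there.

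Integration by parts gives $J*s^*=O(1/L)$. Lemma 3(a) gives $\sigma*s_o=O(L^{-1}\log L)$ on $I$. The first equation in (14) and the bound $\|J\|_1<1/2$ then yield
$$\sup_I|w_b-L\mathcal P|=O(L^{-1}\log L),\qquad B_\pm=\pm B+O(L^{-2}\log L).\tag{15}$$

**The eigenvalue.** By (9),
$$\int F\,dN_2=\int F_b\,dN_b+\iota\int(F+G*F)\,ds_o,\qquad F+G*F=\log\coth\tfrac{\kappa|x|}2 .$$
Substitute $F_b=\mu+\varepsilon+J*\tilde\varepsilon$ and eliminate $J*dN_b$ by (10). Since $\mu r_b+L\int\tilde\varepsilon S=Lf(a/L)$, equation (7) becomes the exact identity
$$\log\Lambda=Lf(a/L)+\log|2\cos\pi s_2(0)|+\Big[\int\varepsilon\,dN_b-\int\tilde\varepsilon\,dw_b\Big]+\int E\,ds_o,\tag{16}$$
where $E=\iota\log\coth\frac{\kappa|x|}2+\sigma*\tilde\varepsilon$.

The logarithmic singularity lies in $E$ when $o=2$, and in $\varepsilon$ when $b=2$. In both cases Lemma 4 removes it together with the cosine term.

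Because $\varepsilon(\pm B)=0$, (15) allows us to replace $[-B,B]$ by $[B_-,B_+]$ in the bracket at a cost $O(L^{-3}\log^2L)$. The bracket is then the error of the midpoint rule in the variable $w_b$. It equals
$$-\frac{\varepsilon'(B)-\varepsilon'(-B)}{24Lp(B)}+O(L^{-2})=\frac{2\pi\zeta_b}{12L}+O(L^{-2}).$$

Expanding $\sigma$ at infinity shows that $E$ satisfies the hypothesis of Lemma 3(b) with $\zeta=\zeta_o$. Here $1+\hat G(0)=1/2g$ and $s_o(\pm\infty)=e\mp g\ell/2$. The last term of (16) is therefore
$$\frac{2\pi\zeta_o}L\Big(\frac1{12}-\frac{g\ell^2}8-\frac{e^2}{2g}\Big)+O(L^{-1-\delta}).$$
Expanding $Lf(a/L)$ about $\nu$ by (13) completes the proof of (2).

**The coupling.** As $B\to0$ we have $\xi\to1$, so $g_b\to2/3$. As $B\to\infty$, $\xi$ tends locally to $\xi_\infty=1/(1+\hat J(0))=2/3g$. Multiply $\xi'+J'*\tilde\xi=0$ by $\chi\tilde\xi$, integrate, and antisymmetrise as in Lemma 3. Dominated convergence gives
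$$\xi(B)^2\to\xi_\infty^2\big(1+\hat J(0)\big)=\frac2{3g}.$$
So $g_b\to g$ as $\nu\to1/3$, which proves part 2.

## 5. Geometrical properties of loops

Give all loops the same weight, so that $e=1-g$ when $\ell=0$. Relative to $d=\ell=0$, equation (2) assigns to the sector $(d,\ell)$ the gap $(2\pi/L)(\zeta_bx_b+\zeta_ox_o)$, where
$$x_b=\frac{3g_bd^2}8,\qquad x_o=\frac{g\ell^2}8-\frac{(1-g)^2}{2g}(1-\delta_{\ell0}).$$
At $\nu=1/3$, the choice $d=j+k$, $\ell=|j-k|$ gives (1), and the constant term gives $c=2-6(1-g)^2/g$.

At every density, the $x_o$ are the watermelon dimensions of the dense $O(n)$ model. The temperature dimension belongs to $d=2$, $\ell=0$, and equals
$$x_t=\tfrac32g_b(\nu).$$
It takes the value $3g/2$ of [5] at $\nu=1/3$ and tends to 1 at both ends of the range.

The factor $\zeta_o$ can be measured by counting loops. The function $\log\Lambda$ is convex in the logarithm of the weight of winding loops, so (2) may be differentiated. For $0<e<1/2$, the mean number of winding loops per row is
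$$\frac{2\zeta_o\,e\cot\pi e}{gL}+o(L^{-1}).$$

The coefficients of $\ell^2$ and $e^2$ in the bracket of (2) multiply to $\zeta_o^2/16$, whatever the coupling. A two-component Coulomb gas with one scale factor would thus have the constant term $2\zeta_o/12$. The true term is $(\zeta_b+\zeta_o)/12$. Part 3, which we now prove, shows that these differ.

After rescaling $[-B,B]$ to $[-1,1]$, equations (11) depend analytically on $B>0$, and so do $\zeta_b$ and $\zeta_o$. Let $B\to0$.

- For $\nu\to1$ we have $\varepsilon'(B)=O(B)$. Hence $\zeta_b\to0$, while $\zeta_o\sim1/(1-\nu)$.
- For $\nu\to0$ we have $\varepsilon=\log(B/|x|)+O(B)$ on $[-B,B]$. Hence $\zeta_b\to\infty$ and $\zeta_o\to0$.

So in each regime $\zeta_b-\zeta_o$ is analytic and not identically zero, and its zeros are isolated.

At $n=1$ the kernel $J$ vanishes. Then $g_b=2/3$, $p=\rho_b$ and $\varepsilon=E_b-\mu$, and the integrals in (12) are elementary. In both regimes
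$$\zeta_b=\tfrac12\cot\tfrac{\pi\nu}2 ,$$
the free-fermion value for dimers. With $z=\sinh B$,
$$\zeta_o=\frac{\sqrt3}2\Big[1+\frac{\pi-\arctan z-\arctan2z}{3z}\Big],\qquad\tanh B=\frac{\cot(\pi\nu/2)}{\sqrt3}\qquad(\nu>\tfrac13),$$
$$\zeta_o=\frac{\sqrt3}2\Big[1+\frac{\arctan(\sqrt3/2z)}{\sqrt3\,z}\Big]^{-1},\qquad\tanh B=\sqrt3\tan\frac{\pi\nu}2\qquad(\nu<\tfrac13).$$
The two factors lie strictly on opposite sides of $\sqrt3/2$. This completes the proof of the theorem.

## 6. Summary and remarks

We have determined the largest eigenvalue in each sector of the FPL model through order $1/L$, for $0<n<2$ and any density of empty vertical bonds. By (13), $f'$ decreases from $+\infty$ to $-(F*\sigma)(0)$. The theorem therefore covers all bond weights $0<y<\exp[(F*\sigma)(0)]$. At $n=1$ the upper limit is 2, the freezing point of the dimer model.

The Coulomb gas of [5] describes the point $y=1$. Elsewhere its two components acquire separate couplings and separate scale factors. Read as a statement about the continuum limit, this means that in general no single stretching of the lattice makes both the dimer height and the loops isotropic. This is so even at $n=1$, where both are functions of the same free-fermion configuration.

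Our results concern the transfer matrix on a cylinder. We have not proved the corresponding power laws in the plane. Nor have we classified the subleading eigenvalues within a sector, which should carry the remaining electric charges and the descendants. The point $n=2$ is excluded because the bound in Lemma 2 diverges there.
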